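# Rademacher symmetrization for nonlinear statistics, with optimal dependence on the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer and Pontil bounded the uniform deviation of a nonlinear statistic by $\sqrt{2\pi}(2M_{\rm Lip}+J_{\rm Lip})$ times a Gaussian average. Under the same hypotheses we prove a bound by the Rademacher average. It involves a smaller interaction seminorm, and its explicit constant reduces to the classical constant 2 for the sample mean. The proof rests on an elementary contraction inequality for functions that depend on all coordinates. We also prove a bound that needs no interaction hypothesis. A matching lower bound determines the worst-case deviation, up to universal factors, for all values of the parameters. Finally, we strengthen a 2015 theorem of Maurer and disprove a relaxation of its hypothesis that he proposed.

## 1. Setting and previous results

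Let $X=(X_1,\dots,X_n)$ have independent coordinates in a space $\mathcal X$. Let $\mathcal U\subseteq\mathbb R^d$, and let $\mathcal H$ be a finite class of functions $h:\mathcal X\to\mathcal U$ with every $h(X_i)$ integrable. Write $h(X)=(h(X_1),\dots,h(X_n))$, and let $|\cdot|$ be the Euclidean norm. For $f:\mathcal U^n\to\mathbb R$ we study
$$\Delta=\mathbb E\max_{h\in\mathcal H}\big[f(h(X))-\mathbb Ef(h(X))\big].$$
All hypotheses below are invariant under $f\mapsto-f$, so the opposite deviation obeys the same bounds. Put
$$\mathcal R=\mathbb E\max_h\sum_{i=1}^n\langle\varepsilon_i,h(X_i)\rangle,\qquad \mathcal G=\mathbb E\max_h\sum_{i=1}^n\langle\gamma_i,h(X_i)\rangle ,$$
where the $\varepsilon_i$ are uniform on $\{\pm1\}^d$, the $\gamma_i$ are standard Gaussian, and all variables are independent. The letters $c,C$ denote positive universal constants. It is classical [LT] that $\mathcal R\le\sqrt{\pi/2}\,\mathcal G$ and $\mathcal G\le C\sqrt{\log(nd+1)}\,\mathcal R$.

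Let $D^k_{y,y'}f(x)$ be the value of $f$ with $x_k$ replaced by $y$, minus its value with $x_k$ replaced by $y'$. Define
$$M=\max_k\sup\frac{|D^k_{y,y'}f(x)|}{|y-y'|},\qquad B=\max_k\sup|D^k_{y,y'}f(x)|,$$
$$W_{kl}=\sup\frac{|D^k_{z,z'}D^l_{y,y'}f(x)|}{|y-y'|}\quad(k\ne l),\qquad W_{kk}=0 .$$
The suprema run over $x\in\mathcal U^n$ and $y,y',z,z'\in\mathcal U$ with $y\ne y'$. We assume $M<\infty$. The seminorms of [MP] are $M_{\rm Lip}=M$ and $J_{\rm Lip}=n\max_{k,l}W_{kl}$.

To my knowledge, the best general bounds so far are the following two.

* **Maurer and Pontil** [MP, Theorem 2]:
$$\Delta\le\sqrt{2\pi}\,(2M+J_{\rm Lip})\,\mathcal G. \tag{1}$$
* **Maurer** [M15, Theorem 1]: if $\mathcal U=[0,1]$ and $f$ is twice differentiable, then
$$\Delta\le C(M+Q)\,\mathcal G,\qquad Q^2=\sum_k\sup_x\sum_{l\ne k}(\partial_{kl}f(x))^2. \tag{2}$$

Neither recovers the classical bound $\Delta\le 2\mathcal R/n$ for the sample mean, even up to a constant. Rademacher bounds were known for special statistics, such as U-statistics of i.i.d. samples [CLV].

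## 2. New results

Let $J$ be the largest row or column sum of $W$. Then $J\le J_{\rm Lip}$. Put
$$\Lambda=2M+\tfrac12\Big(3J+\sqrt{J^2+8MJ}\Big),$$
so that
$$\Lambda\le\min\big\{4M+2J,\ \ 2M+2J+\sqrt{2MJ}\big\}.$$
Let $\kappa_1=1$, and $\kappa_d=\sqrt2$ for $d\ge2$.

**Theorem 1 (Rademacher symmetrization).**
$$\Delta\le\kappa_d\,\Lambda\,\mathcal R\le 2\kappa_d\,(2M+J)\,\mathcal R. \tag{3}$$
More generally, let $\zeta_1,\dots,\zeta_n$ be i.i.d. symmetric integrable vectors in $\mathbb R^d$, independent of $X$, with $|y|\le\kappa\,\mathbb E|\langle\zeta_1,y\rangle|$ for all $y\in\mathbb R^d$. Then for every $a:\mathcal H\to\mathbb R$,
$$\mathbb E\max_h\big[a(h)+f(h(X))-\mathbb Ef(h(X))\big]\le\mathbb E\max_h\Big[a(h)+\kappa\Lambda\sum_i\langle\zeta_i,h(X_i)\rangle\Big]. \tag{4}$$

Inequality (3) follows from (4) and Khintchine's inequality $|y|\le\kappa_d\,\mathbb E|\langle\varepsilon_1,y\rangle|$ [Sz]. Gaussian $\zeta_i$ give $\Delta\le\sqrt{\pi/2}\,\Lambda\,\mathcal G$. This contains (1), with a strictly smaller coefficient whenever $M>0$.

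If $B<\infty$, the bounded difference inequality turns (3) into a tail bound: with probability at least $1-\delta$,
$$\max_h\big[f(h(X))-\mathbb Ef(h(X))\big]\le\kappa_d\Lambda\mathcal R+B\sqrt{n\log(1/\delta)/2}.$$
For the mean on $[0,1]^n$ this is exactly the classical Rademacher bound.

Three examples show what is gained.

1. *Rademacher against Gaussian.* Let the $X_i$ be uniform on $N\ge n^2$ points, and let $\mathcal H$ consist of the indicators of single points. The expected number of coinciding pairs is at most $1/2$. Hence $\mathcal R\le3/2$, whereas $\mathcal G\ge c\sqrt{\log n}$.
2. *The smaller seminorm.* For $f(x)=n^{-1}\sum_{i<n}x_ix_{i+1}$ on $[0,1]^n$ we have $M,J\le2/n$, whereas $J_{\rm Lip}=1$ and $Q\asymp n^{-1/2}$. If $\mathcal R\asymp\mathcal G\asymp\sqrt n$, then (3) gives $O(n^{-1/2})$, while neither (1) nor (2) tends to zero.
3. *The value $\Lambda=2M$ at $J=0$ is optimal.* In the first example take $n=1$, $N\geq 2$ and $f(x)=x$. Then $\Delta=1-1/N$ and $\mathcal R=1/2$.

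The next theorem makes no assumption on the interactions.

**Theorem 2 (arbitrary interactions).** We have $\Delta\le4\sqrt{2n}\,M\mathcal R$. If $B<\infty$, then also
$$\Delta\le\sqrt{32\,\kappa_d\,nMB\,\mathcal R}.$$

In particular, if $M,B=O(1/n)$, then $\Delta=O(\sqrt{\mathcal R/n})$. So $\mathcal R=o(n)$ implies $\Delta\to0$ for every such statistic.

Together, Theorems 1 and 2 are optimal up to universal factors.

**Theorem 3 (the worst case).** Let $n\ge8$, $M_0>0$, $J_0\ge0$ and $0<r\le n$. Let $\Psi$ be the supremum of $\Delta$ over all $(X,\mathcal H,f)$ with $\mathcal U=[-1,1]$, $M\le M_0$, $J_{\rm Lip}\le J_0$ and $\mathcal R\le r$. Then
$$c\,\Theta\le\Psi\le8\,\Theta,\qquad \Theta=\min\big\{(M_0+J_0)\,r,\ \ M_0\sqrt{nr},\ \ M_0\sqrt n\,r\big\}.$$

The restriction $r\le n$ loses nothing, since $\mathcal R\le n$ here. The lower bound uses independent variables that are not identically distributed, as the setting of [MP] permits.

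For convex $\mathcal U$, the interaction seminorm can be reduced further, at the price of an unspecified constant. Let $K$ be the least number such that
$$\sum_k\big(D^k_{z_k,z_k'}f(x)-D^k_{z_k,z_k'}f(y)\big)^2\le K^2|x-y|^2\qquad\text{for all }x,y,z,z'\in\mathcal U^n.$$

**Theorem 4.** If $\mathcal U$ is convex, then $\Delta\le C(M+K)\mathcal R$. Moreover $K\le\|W\|_{2\to2}\le J$, and $K\le Q$ in the setting of (2).

This strengthens (2) in both factors. Maurer [M15, Remark 3] suggested a different strengthening: moving the supremum in $Q$ outside both sums. That statement is false.

**Proposition 5.** For arbitrarily large $n$ there are a smooth $f:\mathbb R^n\to\mathbb R$, independent variables, and a class of two $[0,1]$-valued functions such that
$$\max_k\sup_x|\partial_kf(x)|\le1,\qquad \sup_x\sum_{k\ne l}(\partial_{kl}f(x))^2\le3,\qquad \Delta\ge c\,n^{1/4}\mathcal G>0 .$$

## 3. A contraction inequality

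For $v\in\mathbb R^{\mathcal H}$ write $\max v=\max_hv(h)$. In this section $\xi_1,\dots,\xi_N$ are independent, symmetric, integrable random vectors in $\mathbb R^{\mathcal H}$, and
$$\rho_i(h,g)=\mathbb E|\xi_i(h)-\xi_i(g)|.$$
The variables $\sigma_1,\sigma_2,\dots$ are independent uniform signs, independent of $\xi=(\xi_1,\dots,\xi_N)$.

Replacing one sign at a time by comparing two maximizers is the standard method for contraction inequalities [LT, M16, MP]. We combine it with the resampling of one random coordinate, a device from Stein's method of exchangeable pairs. This lets many signs be charged to the same vectors $\xi_i$.

**Lemma 6.** Let $\lambda_i>0$ and $w_i\ge0$ satisfy $\sum_iw_i/\lambda_i\le1$. Let $a,u\in\mathbb R^{\mathcal H}$, with $|u(h)-u(g)|\le\sum_iw_i\rho_i(h,g)$ for all $h,g$. Then
$$\mathbb E\max\Big(a+\sigma_1u+\sum_i(\lambda_i-w_i)\xi_i\Big)\le\mathbb E\max\Big(a+\sum_i\lambda_i\xi_i\Big).$$

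*Proof.* Let $\xi'$ be an independent copy of $\xi$. Independently of both, choose $I\in\{0,1,\dots,N\}$ with $\mathbb P(I=i)=w_i/\lambda_i$ for $i\ge1$. Let $S$ be obtained from $a+\sum_i\lambda_i\xi_i$ by replacing $\xi_I$ with $\xi'_I$, making no change if $I=0$. Then $S$ has the same law as $a+\sum_i\lambda_i\xi_i$, and
$$\mathbb E[S\mid\xi]=a+\sum_i(\lambda_i-w_i)\xi_i=:A.$$

Fix $h,g$. Given $\xi$ and $I=i\ge1$, the variable $S(h)-S(g)$ is a constant plus $\lambda_i(\xi_i'(h)-\xi_i'(g))$. For a symmetric variable $Y$ and a constant $b$,
$$\mathbb E|Y+b|=\tfrac12\mathbb E\big(|Y+b|+|Y-b|\big)\ge\mathbb E|Y|.$$
Therefore
$$\mathbb E\big[\,|S(h)-S(g)|\ \big|\ \xi\big]\ge\sum_i\frac{w_i}{\lambda_i}\,\lambda_i\rho_i(h,g)\ge u(h)-u(g).$$
Since $\max S\ge\frac12(S(h)+S(g))+\frac12|S(h)-S(g)|$, it follows that
$$\mathbb E[\max S\mid\xi]\ge\tfrac12\big(A(h)+u(h)\big)+\tfrac12\big(A(g)-u(g)\big).$$
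Almost surely this holds for all of the finitely many pairs $h,g$. Maximizing over them gives
$$\mathbb E[\max S\mid\xi]\ge\tfrac12\max(A+u)+\tfrac12\max(A-u).$$
Now take expectations. ∎

**Proposition 7.** For $k=1,\dots,n$, let $u_k\in\mathbb R^{\mathcal H}$ be a function of $\sigma_1,\dots,\sigma_{k-1}$. Suppose that there are constants $w_{ki}\ge0$ such that always
$$|u_k(h)-u_k(g)|\le\sum_iw_{ki}\rho_i(h,g).$$
Let $\lambda>0$ and $\lambda_i^k=\lambda-\sum_{j\le k}w_{ji}$. Assume that for every $k=1,\dots,n$,
$$\lambda_i^{k-1}>0\ \text{ for all }i,\qquad \sum_i\frac{w_{ki}}{\lambda_i^{k-1}}\le1. \tag{5}$$
Then for every $a\in\mathbb R^{\mathcal H}$,
$$\mathbb E\max\Big(a+\sum_k\sigma_ku_k\Big)\le\mathbb E\max\Big(a+\lambda\sum_i\xi_i\Big).$$
In particular, if $p>0$, the row sums of $w$ are at most $p$, and its column sums are at most $q$, then one may take $\lambda=p+q$.

*Proof.* Put $E_k=\mathbb E\max\big(a+\sum_{j\le k}\sigma_ju_j+\sum_i\lambda_i^k\xi_i\big)$. Lemma 6, applied conditionally on $\sigma_1,\dots,\sigma_{k-1}$, gives $E_k\le E_{k-1}$. The right side of the claim is $E_0$. The left side is at most $E_n$ by Jensen's inequality, because the $\xi_i$ are centered and independent of the signs. If $\lambda=p+q$, then every $\lambda_i^{k-1}\ge p$, so (5) holds. ∎

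For example, let $T\subset\mathbb R^N$ be finite, and let $|\varphi_k(t)-\varphi_k(s)|\le\sum_iw_{ki}|t_i-s_i|$ on $T$. Then
$$\mathbb E\max_{t\in T}\sum_k\sigma_k\varphi_k(t)\le(p+q)\,\mathbb E\max_{t\in T}\sum_i\sigma_it_i .$$
Related comparisons for maps that mix coordinates were derived from the Bednorz–Latała theorem, with unspecified constants, in [BM, CR].

## 4. Proof of Theorem 1

### Reduction to signs

For $t=(t_i^+,t_i^-)_{i\le n}\in\mathcal U^{2n}$ and $\sigma\in\{\pm1\}^n$, put
$$t^\sigma=(t_i^{\sigma_i})_{i\le n},\qquad Z_t(\sigma)=f(t^\sigma)-f(t^{-\sigma}).$$
For uniform $\sigma$, the variable $Z_t$ is centered. Define
$$d_i(t,s)=\tfrac12\big(|t_i^+-s_i^+|+|t_i^--s_i^-|\big).$$
Changing one argument of $f$ at a time gives the two estimates
$$|Z_t-Z_s|\le2M\sum_id_i(t,s), \tag{6}$$
$$|D^k_{z,z'}f(x)-D^k_{z,z'}f(y)|\le\sum_iW_{ki}|x_i-y_i|. \tag{7}$$

Let $X^+,X^-$ be independent copies of $X$, and put $t(h)=(h(X_i^+),h(X_i^-))_{i\le n}$. Exchanging any of the pairs $X_i^+,X_i^-$ preserves the joint law. Together with Jensen's inequality, this gives
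$$\mathbb E\max_h\big[a(h)+f(h(X))-\mathbb Ef(h(X))\big]\le\mathbb E\,\mathbb E_\sigma\max_h\big[a(h)+Z_{t(h)}(\sigma)\big]. \tag{8}$$

### Martingale differences

Let $q_k(t,\sigma)=D^k_{t_k^+,t_k^-}f(t^\sigma)$, which does not depend on $\sigma_k$. Then
$$Z_t|_{\sigma_k=1}-Z_t|_{\sigma_k=-1}=q_k(t,\sigma)+q_k(t,-\sigma). \tag{9}$$
The Doob decomposition of $Z_t$ is therefore $Z_t=\sum_k\sigma_ku_k(t)$, where
$$u_k(t)=\tfrac12\,\mathbb E\big[q_k(t,\sigma)+q_k(t,-\sigma)\ \big|\ \sigma_1,\dots,\sigma_{k-1}\big]. \tag{10}$$
Adding and subtracting $D^k_{t_k^+,t_k^-}f(s^\sigma)$ shows that
$$|q_k(t,\sigma)-q_k(s,\sigma)|\le2Md_k(t,s)+\big|D^k_{t_k^+,t_k^-}f(t^\sigma)-D^k_{t_k^+,t_k^-}f(s^\sigma)\big|. \tag{11}$$
Bound the last term by (7), and average the resulting inequalities for $\sigma$ and $-\sigma$. This yields
$$|u_k(t)-u_k(s)|\le2Md_k(t,s)+\sum_{i\ne k}W_{ki}\,d_i(t,s). \tag{12}$$

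### Contraction

Condition on $X^+,X^-$. Let $\tau_1,\dots,\tau_n$ be new independent uniform signs, and set
$$\xi_i(h)=\kappa\,\langle\zeta_i,h(X_i^{\tau_i})\rangle .$$
Conditionally, these vectors are independent and symmetric, and $\rho_i(h,g)\ge d_i(t(h),t(g))$. By (12), the increment hypothesis of Proposition 7 holds with $w_{kk}=2M$ and $w_{ki}=W_{ki}$ for $i\ne k$.

Take $\theta>\theta_0:=\frac12\big(J+\sqrt{J^2+8MJ}\big)$ and $\lambda=2M+J+\theta$. The column sums of $w$ are at most $2M+J$, so $\lambda_i^{k-1}\ge\theta$. Also $\lambda_k^{k-1}\ge2M+\theta$, because $w_{kk}$ has not yet been subtracted. Hence
$$\sum_i\frac{w_{ki}}{\lambda_i^{k-1}}\le\frac{2M}{2M+\theta}+\frac J\theta\le1 .$$
The last inequality is equivalent to $\theta^2\ge J(2M+\theta)$, which holds since $\theta>\theta_0$.

Apply Proposition 7 and let $\theta\downarrow\theta_0$, so that $\lambda\downarrow\Lambda$. We obtain
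$$\mathbb E_\sigma\max_h\big[a(h)+Z_{t(h)}\big]\le\mathbb E_{\tau,\zeta}\max_h\Big[a(h)+\kappa\Lambda\sum_i\langle\zeta_i,h(X_i^{\tau_i})\rangle\Big].$$
The sample $(X_i^{\tau_i})_{i\le n}$ has the law of $X$ and is independent of the $\zeta_i$. Taking expectations and using (8) proves (4). ∎

## 5. Proof of Theorem 2

Condition on $X^+,X^-$, and put
$$T=\{t(h):h\in\mathcal H\},\qquad R_T=\mathbb E_{\tau,\varepsilon}\max_{t\in T}\langle\varepsilon,t^\tau\rangle ,$$
where $\varepsilon$ is uniform on $\{\pm1\}^{nd}$. Then $\mathbb ER_T=\mathcal R$.

For $s,t\in T$, the Cauchy–Schwarz and Khintchine inequalities give
$$\sum_id_i(t,s)\le\sqrt n\,\mathbb E_\tau|t^\tau-s^\tau|\le\sqrt{2n}\,\mathbb E_{\tau,\varepsilon}|\langle\varepsilon,t^\tau-s^\tau\rangle|\le2\sqrt{2n}\,R_T .$$
The last step uses $\mathbb E|Y-Y'|=2\mathbb E\max(Y,Y')$ for centered $Y,Y'$. Fix $s\in T$. By (6), $\max_TZ_t\le Z_s+4\sqrt{2n}\,MR_T$. Since $Z_s$ is centered, (8) gives the first bound.

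For the second bound, fix $\delta>0$ and let $\bar d=n^{-1}\sum_id_i$. Choose a maximal subset $T_0\subseteq T$ whose distinct points are at $\bar d$-distance greater than $\delta$. Every point of $T$ is within $\delta$ of $T_0$, so (6) gives
$$\max_TZ_t\le\max_{T_0}Z_t+2Mn\delta .$$
By (10), $|u_k(t)|\le B$. Thus for distinct $s,t\in T_0$,
$$|u_k(t)-u_k(s)|\le2B\le\frac{2B}{n\delta}\sum_id_i(t,s).$$
Apply Proposition 7 on $T_0$, with $\xi_i(t)=\kappa_d\langle\varepsilon_i,t_i^{\tau_i}\rangle$ and $w_{ki}=2B/(n\delta)$. All row and column sums equal $2B/\delta$, so $\mathbb E_\sigma\max_{T_0}Z_t\le4\kappa_dBR_T/\delta$. By (8),
$$\Delta\le2Mn\delta+4\kappa_dB\mathcal R/\delta .$$
Optimizing over $\delta$ finishes the proof. ∎

## 6. Proof of Theorem 3

The upper bound follows from Theorems 1 and 2, since $d=1$ and $B\le2M$.

For the lower bound, scale so that $M_0=1$. Then $\Theta=\lambda r$, where
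$$\lambda=\min\{1+J_0,\ \sqrt{n/r},\ \sqrt n\}\ge1 .$$
Let $X_i=(i,\sigma_i)$, with independent uniform signs $\sigma_i$.

If $J_0\le1$, take $f(x)=\sum_ix_i$ and the functions $h_v(i,s)=(r/n)v_is$ for $v\in\{\pm1\}^n$. Then $M=1$, $J_{\rm Lip}=0$ and $\Delta=\mathcal R=r\ge\Theta/2$.

Now let $J_0>1$, so that $\lambda\le2J_0$. It suffices to construct an example with
$$M\le C,\qquad J_{\rm Lip}\le C\lambda,\qquad\mathcal R\le r,\qquad\Delta\ge\lambda r/24, \tag{13}$$
because we may then divide $f$ by $2C$. In the construction, half of the coordinates carry a codeword of small amplitude. The statistic decodes it and correlates it with the signs in the other half.

**Step 1: a code of prescribed complexity.** Let $m=\lfloor n/2\rfloor$, so that $m\ge\max(4,n/3)$, and write $\sigma=(\sigma_1,\dots,\sigma_m)$. Call $V\subseteq\{\pm1\}^m$ a *code* if $\langle v,v'\rangle\le m/2$ for all distinct $v,v'\in V$. Put $\beta(V)=\mathbb E\max_{v\in V}\langle v,\sigma\rangle$.

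A maximal code has $\beta(V)>m/2$, since every sign vector has inner product greater than $m/2$ with one of its elements. A singleton has $\beta(V)=0$. Adding a point $v$ to a set containing $v_0$ increases $\beta$ by at most $\mathbb E\langle v-v_0,\sigma\rangle_+\le\sqrt m$.

Let $b=\max\{\sqrt m,\ m/(2\lambda)\}$, which is at most $m/2$. Adding the points of a maximal code one at a time, we find a code $V$ with $b\le\beta(V)\le2b$. Write $\beta=\beta(V)$. Since $\lambda\le\sqrt n$,
$$\beta\ge\sqrt m,\qquad\frac n{6\lambda}\le\beta\le\frac{2n}\lambda. \tag{14}$$

**Step 2: the class.** Put $\eta=\lambda r/(2n)$. Since $\lambda^2r\le n$, we have $\eta\le\lambda\eta\le1/2$. For $v\in V$ define
$$h_v(i,s)=\begin{cases}s,&i\le m,\\ \eta\,v_{i-m},&m<i\le2m,\\ 0,&i>2m.\end{cases}$$
The first $m$ coordinates of $h_v(X)$ do not depend on $v$, so $\mathcal R=\eta\beta\le r$.

**Step 3: the statistic.** Let $A=2\beta$ and $\chi(q)=(4q-3)_+^3$. For $x,z\in[-1,1]^m$ define the $C^2$ function
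$$F(x,z)=\sum_{v\in V}\chi\Big(\frac{\langle v,z\rangle}m\Big)\,A\tanh\frac{\langle v,x\rangle}A .$$
For distinct $v,v'\in V$,
$$\langle v+v',z\rangle\le\|v+v'\|_1=m+\langle v,v'\rangle\le3m/2 .$$
So at each $z$, at most one $v\in V$ has $\langle v,z\rangle/m>3/4$. All other summands vanish there, together with their first two derivatives.

On $(-\infty,1]$ we have $|\chi|\le1$, $|\chi'|\le12$ and $|\chi''|\le96$. The function $\tanh$ and its first two derivatives are bounded by 1. Using (14), we get for all $i,j$:
$$|\partial_{x_i}F|\le1,\qquad|\partial_{z_i}F|\le\frac{12A}m\le\frac C\lambda,$$
$$|\partial_{x_i}\partial_{x_j}F|\le\frac1A\le\frac{C\lambda}n,\qquad|\partial_{x_i}\partial_{z_j}F|\le\frac{12}m\le\frac Cn,\qquad|\partial_{z_i}\partial_{z_j}F|\le\frac{96A}{m^2}\le\frac C{\lambda n}.$$

Let $\pi$ clip each coordinate to $[-1,1]$, and set
$$f(x,y)=\lambda\eta\,F\big(x,\pi(y/\eta)\big),\qquad x,y\in[-1,1]^m .$$
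If $n$ is odd, $f$ ignores its last argument. Each coordinate of $\pi(y/\eta)$ is $1/\eta$-Lipschitz and has oscillation at most 2. The first-derivative bounds give $M\le\max\{\lambda\eta,\ \lambda\cdot C/\lambda\}\le C$.

A mixed difference of $F$ is the integral of a mixed derivative over a rectangle. In the definition of $W_{kl}$, the side in direction $k$ has length at most 2. The side in direction $l$ is at most the increment of that argument, multiplied by $1/\eta$ if it is a $y$-coordinate. Hence
$$W_{kl}\le\begin{cases}2\lambda\eta\,\max\{C\lambda/n,\ C/n\}&\text{if $l$ is an $x$-coordinate},\\[2pt] 2\lambda\,\max\{C/n,\ C/(\lambda n)\}&\text{if $l$ is a $y$-coordinate}.\end{cases}$$
Since $\lambda\eta\le1/2$ and $\lambda\ge1$, this gives $J_{\rm Lip}\le C\lambda$, after enlarging $C$.

**Step 4: the deviation.** We have $f(h_v(X))=\lambda\eta A\tanh(\langle v,\sigma\rangle/A)$, which is centered. Let $Y=\max_{v\in V}\langle v,\sigma\rangle$. Changing one sign changes $Y$ by at most 2, so the Efron–Stein inequality gives $\operatorname{Var}Y\le m\le\beta^2$. Using the monotonicity of $\tanh$ and the bound $\tanh s\ge s-s^2/2$,
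$$\Delta=\lambda\eta\,\mathbb E\big[A\tanh(Y/A)\big]\ge\lambda\eta\Big(\beta-\frac{2\beta^2}{2A}\Big)=\frac{\lambda\eta\beta}2\ge\frac{\eta n}{12}=\frac{\lambda r}{24}.$$
This proves (13). ∎

## 7. Proof of Theorem 4

The inequality $K\le\|W\|_{2\to2}$ follows from (7), and $\|W\|_{2\to2}\le J$ is Schur's test. In the setting of (2), write $D^k_{z,z'}f$ as the integral of $\partial_kf$ over an interval of length at most 1. This shows that $D^k_{z,z'}f$ is Lipschitz for the Euclidean norm, with constant at most $\sup_x(\sum_{l\ne k}(\partial_{kl}f(x))^2)^{1/2}$. Summing squares gives $K\le Q$.

For the main bound we combine subgaussian increments, as in [M15], with the Bernoulli decomposition, as Chu and Raginsky [CR] did for their chain rule. For finite $T\subset\mathbb R^N$, let $b(T)=\mathbb E\max_{t\in T}\langle\varepsilon,t\rangle$, and let $g(T)$ be its Gaussian analogue. We use three published results.

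* **(A)** *Bednorz–Latała* [BL, Theorem 1.1; see also LZ]. There are sets with $T\subseteq T_1+T_2$, $\sup_{v\in T_1}\|v\|_1\le Cb(T)$ and $g(T_2)\le Cb(T)$. Keeping one decomposition of each point of $T$, we may take them finite.
* **(B)** *Talagrand's comparison theorem* [T]. Let $S\subset\mathbb R^N$ be finite, and let $(Y_s)_{s\in S}$ be centered. If $\mathbb P(Y_s-Y_{s'}>u)\le\exp(-u^2/(2L^2|s-s'|^2))$ for all $s\ne s'$ and $u>0$, then $\mathbb E\max_SY_s\le CL\,g(S)$.
* **(C)** *Bounded differences* [BLM, Chapter 6; stated in this form in MP, Appendix A]. If $Y:\{\pm1\}^n\to\mathbb R$ satisfies $\sum_k(Y|_{\sigma_k=1}-Y|_{\sigma_k=-1})^2\le v$ at every $\sigma$, then $\mathbb P(Y-\mathbb EY>u)\le e^{-2u^2/v}$ for $u>0$.

Put $L=\sqrt2M+K$. By (11) and the definition of $K$, for all $s,t\in\mathcal U^{2n}$ and all $\sigma$,
$$\Big(\sum_k\big(q_k(t,\sigma)-q_k(s,\sigma)\big)^2\Big)^{1/2}\le L|t-s|.$$
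By (9) and (C), it follows that
$$\mathbb P_\sigma(Z_t-Z_s>u)\le\exp\Big(-\frac{u^2}{2L^2|t-s|^2}\Big). \tag{15}$$

Condition on $X^+,X^-$, and apply (A) to $T=\{t(h):h\in\mathcal H\}\subset\mathbb R^{2nd}$. Let $\mathcal U_0\subseteq\mathcal U$ be the convex hull of the finitely many points $h(X_i^\pm)$. Let $P$ be the Euclidean projection onto $\mathcal U_0^{2n}$. It fixes $T$, and it acts as a contraction on each of the $2n$ blocks separately.

Write $t\in T$ as $t=v+s$ with $v\in T_1$ and $s\in T_2$. Each block of $t-Ps=Pt-Ps$ is no longer than the corresponding block of $v$. So (6) gives
$$Z_t\le Z_{Ps}+M\|v\|_1 .$$
Since $P$ is a contraction, (15) shows that the centered process $(Z_{Ps})_{s\in T_2}$ satisfies the hypothesis of (B). Therefore
$$\mathbb E_\sigma\max_TZ_t\le CL\,g(T_2)+CM\,b(T)\le C(M+K)\,b(T).$$
Splitting the maximum into the $+$ and $-$ coordinates gives $\mathbb E\,b(T)\le2\mathcal R$. Now apply (8). ∎

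## 8. Proof of Proposition 5

We use the classical example showing that Euclidean Lipschitz functions on the discrete cube need not have dimension-free concentration (see [LT, Chapter 1]).

Let $m$ be even and $n=2m$. Put
$$S=\Big\{x\in\{0,1\}^m:\sum_ix_i\le m/2\Big\},\qquad\psi_0(x)=\min\{\operatorname{dist}(x,S),\sqrt m\}\quad(x\in\mathbb R^m).$$
On $\{0,1\}^m$ we have $\psi_0(x)=(\sum_ix_i-m/2)_+^{1/2}$.

Let $\psi$ be the convolution of $\psi_0$ with a smooth probability density supported in the unit ball. Then $0\le\psi\le\sqrt m$, $|\nabla\psi|\le1$ and $|\psi-\psi_0|\le1$, and the Hessian of $\psi$ is bounded. Choose $\eta\in(0,1/2]$ so small that
$$\eta\sqrt m\,\max\Big\{1,\ \sup_x\|\nabla^2\psi(x)\|_{\rm HS}\Big\}\le1 .$$
Define
$$f(x,y)=\psi(x)\,\frac\eta{\sqrt m}\sum_{j=1}^m\sin(y_j/\eta),\qquad x,y\in\mathbb R^m.$$
All first partial derivatives of $f$ are bounded by 1. In $\sum_{k\ne l}(\partial_{kl}f)^2$, the $xx$ block contributes at most 1. Each of the two mixed blocks contributes at most $|\nabla\psi|^2\le1$. The $yy$ block is diagonal and contributes nothing. So the sum is at most 3.

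Let $X_i=(i,\omega_i)$, with independent $\omega_i$ uniform on $\{0,1\}$, and write $\omega=(\omega_1,\dots,\omega_m)$. For $i\le m$ put $h_0(i,s)=h_1(i,s)=s$. For $i>m$ put $h_0(i,s)=0$ and $h_1(i,s)=\pi\eta/2$. Then $f(h_0(X))=0$ and $f(h_1(X))=\eta\sqrt m\,\psi(\omega)$. Consequently
$$\mathcal G=\sqrt{\pi/8}\;\eta\sqrt m,\qquad\Delta\ge\eta\sqrt m\,\Big(\mathbb E\big(\psi_0(\omega)-\mathbb E\psi_0(\omega)\big)_+-2\Big).$$

By the central limit theorem, $m^{-1/4}\psi_0(\omega)$ converges in law to the nonconstant variable $(\gamma_+/2)^{1/2}$, where $\gamma$ is standard normal. Its fourth moments are bounded uniformly in $m$. Hence $\mathbb E(\psi_0(\omega)-\mathbb E\psi_0(\omega))_+\ge c\,m^{1/4}$ for large $m$, and the claim follows. ∎

## References

[BL] W. Bednorz and R. Latała, On the boundedness of Bernoulli processes, *Ann. of Math.* 180 (2014), 1167–1203.

[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

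[BM] W. Bednorz and R. Martynek, On a contraction property of Bernoulli canonical processes, arXiv:1812.04399.

[CLV] S. Clémençon, G. Lugosi and N. Vayatis, Ranking and empirical minimization of U-statistics, *Ann. Statist.* 36 (2008), 844–874.

[CR] Y. Chu and M. Raginsky, A chain rule for the expected suprema of Bernoulli processes, arXiv:2304.14474.

[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[LZ] J. Liu and I. Zadik, A Bayesian proof of the Bernoulli theorem, arXiv:2608.11031.

[M15] A. Maurer, Uniform estimation beyond the mean, arXiv:1503.02163.

[M16] A. Maurer, A vector-contraction inequality for Rademacher complexities, arXiv:1605.00251.

[MP] A. Maurer and M. Pontil, Uniform concentration and symmetrization for weak interactions, *COLT 2019*, PMLR 99, 2372–2387; arXiv:1902.01911.

[Sz] S. Szarek, On the best constants in the Khinchin inequality, *Studia Math.* 58 (1976), 197–208.

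[T] M. Talagrand, Regularity of Gaussian processes, *Acta Math.* 159 (1987), 99–149.
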